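\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\Gamma}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof via complements]{On effective log Iitaka fibrations: a short proof via complements}
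\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Han, and Liu proved that good minimal models and bounded complements together imply the effective log Iitaka fibration conjecture for lc pairs with real DCC coefficients. We give a short proof of their theorem. Subtracting a pullback from the boundary removes the real coefficients from the canonical bundle formula. The denominator of the moduli part along any prime divisor over the base is then bounded using one good minimal model and one complement, both taken over the generic point of that divisor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, the ground field is $\Cc$.

Consider a projective lc pair $(X,B)$ with $\kappa(X,K_X+B)\ge0$. For all sufficiently divisible $m$, the maps given by the linear systems $|\lf m(K_X+B)\rf|$ are birational to a single fibration, the \emph{Iitaka fibration} of $K_X+B$. For $X$ smooth and $B=0$, Hacon and McKernan predicted that one value of $m$ serves all varieties of a given dimension \cite[Conjecture 1.7]{HM06}. The version for pairs reads as follows.

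\begin{conj}[Effective log Iitaka fibration, cf. {\cite[Conjecture 1.2]{CHL24}}]\label{conj:iitaka}
For every $d\in\Zz_{>0}$ and every DCC set $\Ii\subset[0,1]$, there is a positive integer $m=m(d,\Ii)$ with the following property.

If $(X,B)$ is a $d$-dimensional projective lc pair with $B\in\Ii$ and $\kappa(X,K_X+B)\ge0$, then $|\lf m(K_X+B)\rf|$ is non-empty and gives the Iitaka fibration of $K_X+B$, up to birational equivalence.
\end{conj}

The case of log general type is \cite[Theorem 1.3]{HMX14}, and several klt cases in low dimension are treated in \cite{TX09}. Building on the canonical bundle formula of Fujino and Mori \cite{FM00}, Birkar and Zhang \cite{BZ16} bounded $m$ for smooth varieties in terms of the dimension and two invariants of the fiber. Chen, Han, and Liu \cite{CHL24} obtained the necessary control of the fibers from Shokurov's theory of complements instead. They rely on the following conjecture, which is known for varieties of Fano type \cite{Bir19,HLS19}.

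\begin{conj}[Existence of complements, cf. {\cite[Conjecture 1.3]{CHL24}}]\label{conj:comp}
For every $d\in\Zz_{>0}$ and every DCC set $\Ii\subset[0,1]$, there is a positive integer $n=n(d,\Ii)$ with the following property.

Every $d$-dimensional $\Rr$-complementary pair $(X/Z\ni z,B)$ with $B\in\Ii$ admits an $n$-complement $(X/Z\ni z,B^+)$. When $\bar\Ii\subset\Qq$, it admits one with $B^+\ge B$.
\end{conj}

Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.4]{CHL24}}]\label{thm:main}
In each dimension $d$, the good minimal model conjecture (Conjecture \ref{conj:gmm}) and Conjecture \ref{conj:comp} together imply Conjecture \ref{conj:iitaka}.
\end{thm}

The set $\Ii$ in Conjecture \ref{conj:iitaka} is an arbitrary DCC set of real numbers in $[0,1]$. Our proof needs Conjecture \ref{conj:comp} only for finite sets of rational numbers, and it shows that every positive multiple of $m$ also works.

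For rational coefficients, recent preprints prove Conjecture \ref{conj:iitaka} without assuming Conjecture \ref{conj:comp}: see \cite{OAI26a,OAI26c} for finite sets and \cite[Corollary 1.2]{HuLS26} for DCC sets. They rest on long proofs of uniform index theorems, and our proof uses none of their results. For real coefficients, the only earlier proof of Theorem \ref{thm:main} that we know is the original one.

\medskip

\noindent\textbf{Comparison with the original proof}. We keep the strategy of \cite{FM00,BZ16,CHL24}. On a good minimal model, $K_X+B$ is pulled back along a contraction $f\colon X\to Z$. One has to bound the Cartier index of the moduli part on a resolution of $Z$ and to place the coefficients of the discriminant in a DCC set. In \cite{CHL24} this is Proposition 3.1, which carries most of the work. We replace its proof by three observations.

\smallskip

\noindent\textit{Real coefficients can be subtracted}. We write $B=C+f^*D$, where $C$ is a $\Qq$-divisor, possibly with negative coefficients, such that $n(K_X+C)\sim0$. The moduli part is computed from $C$. So we need neither the canonical bundle formula for $\Rr$-divisors, nor the decomposable complements and rationality results of \cite{HLS19}.

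\smallskip

\noindent\textit{All divisors over the base can be treated alike}. Given a prime divisor $P$ on any resolution of $Z$, we put the whole reduced fiber over $P$ into the boundary and take a good minimal model near the generic point of $P$. This model has to be its own $n$-complement, which bounds the denominator at $P$ (Proposition \ref{prop:integral}). In \cite{CHL24} one cuts the base down to a curve using inversion of adjunction, passes to dlt modifications, glues local trivializations, and then runs two further minimal model programs, by \cite{Bir12,HX13}, to reach the exceptional divisors over $Z$. The one model above replaces all of these steps.

\smallskip

\noindent\textit{The DCC property follows from integrality}. The bound on the denominators gives an explicit DCC set for the discriminant, so we do not invoke the ACC for lc thresholds.

\smallskip

Apart from the two hypotheses and standard facts, we quote three theorems: the global ACC, effective birationality for polarized pairs, and nefness of the moduli part for $\Qq$-divisors (Theorems \ref{thm:acc}, \ref{thm:bz}, and \ref{thm:nef}). The original proof uses all three as well.

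\medskip

\noindent\textbf{Sources of the ideas}. The idea of bounding moduli denominators by a complement that is forced to equal a known boundary comes from \cite[Proposition 6.3]{Bir19}, which \cite{CHL24} follows. Minimal models with the reduced fiber in the boundary are used over curves in \cite[Section 4]{FG14} and \cite{NX16}. The closest precedents for our construction are \cite[Section 4]{OAI26b} and \cite[Section 4.2]{OAI26c}. There the identity \eqref{eq:model} is obtained after slicing the base to a curve, and is then studied through residues and characters. It is well known that adding a pullback to the boundary does not change the moduli part (cf. \cite[Section 7]{PS09}). Our computation of the discriminant follows \cite{FM00}; it appears for hyperstandard sets in \cite{Bir19,CHL24}. What we contribute is the shorter route through these ideas.

\medskip

\noindent\textbf{Structure of the paper}. Section \ref{sec:pre} fixes conventions and proves two elementary lemmas. Section \ref{sec:cbf} bounds the denominators of the moduli part. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

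\section{Preliminaries}\label{sec:pre}
Our terminology follows \cite{KM98}. Varieties are normal and quasi-projective, and resolutions are projective morphisms. Canonical divisors on birational varieties are always defined by the same rational top form.

\subsection{Divisors}
A set of real numbers is a \emph{DCC set} if it contains no infinite strictly decreasing sequence. For an $\Rr$-divisor $D$ on $X$, the notation $D\in\Ii$ means that its non-zero coefficients lie in $\Ii$. We regard
$$H^0(X,D)=H^0(X,\lf D\rf)=\{\varphi\in\Cc(X)^*\mid \ddiv\varphi+D\ge0\}\cup\{0\}$$
as a subspace of $\Cc(X)$. A \emph{contraction} is a projective morphism $f\colon X\to Z$ with $f_*\Oo_X=\Oo_Z$. A prime divisor on $X$ is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise. We write $D^h$ for the horizontal part of $D$, and call $D$ vertical if $D^h=0$.

\begin{lem}\label{lem:vertical}
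Let $f\colon X\to Z$ be a contraction and $G$ an $\Rr$-divisor on $X$.
\begin{enumerate}
\item A rational function on $X$ with no horizontal pole lies in $\Cc(Z)$.
\item If $G$ is vertical and $G\sim_\Rr0$, then $G=f^*G_Z$ for some $G_Z\sim_\Rr0$.
\item If $G\ge0$, and $G\sim_\Rr0$ over a non-empty open subset of $Z$, then $G$ is vertical.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The function is regular over a non-empty open subset of $Z$, and $f_*\Oo_X=\Oo_Z$.

(2) Write $G=\sum c_i\ddiv\varphi_i$ with the $c_i$ linearly independent over $\Qq$. Then each $\ddiv\varphi_i$ is vertical, and (1) applies.

(3) On a general fiber, $G$ is effective and numerically trivial, hence zero.
\end{proof}

\subsection{Pairs and good minimal models}
A \emph{pair} $(X,B)$ has $B\ge0$ and $K_X+B$ $\Rr$-Cartier. We write $(X/Z,B)$ when a contraction $X\to Z$ is given. Whenever $K_X+C$ is $\Rr$-Cartier, with $C$ effective or not, $a(E,X,C)$ denotes the log discrepancy of a prime divisor $E$ over $X$.

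As in \cite{CHL24}, the good minimal model conjecture is taken in its relative form.

\begin{conj}[Good minimal models]\label{conj:gmm}
Every $d$-dimensional lc pair $(W/T,\Delta)$ with $K_W+\Delta$ pseudo-effective over $T$ admits a good minimal model $(Y/T,\Delta_Y)$.
\end{conj}

We use only the following standard properties, which hold whether or not a minimal model is allowed to extract divisors (cf. \cite[Section 2]{Bir12}). The pair $(Y,\Delta_Y)$ is lc, $Y$ is birational to $W$ over $T$, and $K_Y+\Delta_Y$ is semi-ample over $T$. The boundary $\Delta_Y$ is the birational transform of $\Delta$ plus the extracted divisors, if any, with coefficient $1$. On a common resolution, the pullback of $K_W+\Delta$ exceeds that of $K_Y+\Delta_Y$ by an effective divisor which is exceptional over $Y$. Consequently
\begin{equation}\label{eq:sections}
H^0(W,k(K_W+\Delta))=H^0(Y,k(K_Y+\Delta_Y))\quad\text{for all }k\in\Zz_{>0}.
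\end{equation}

\begin{thm}[Global ACC, {\cite[Theorem 1.5]{HMX14}}]\label{thm:acc}
Fix $d\in\Zz_{>0}$ and a DCC set $\Ii\subset[0,1]$. Only finitely many numbers occur as coefficients of projective lc pairs $(F,B_F)$ with $\dim F\le d$, $B_F\in\Ii$, and $K_F+B_F\equiv0$.
\end{thm}

\subsection{Complements}
In the notation $(X/Z\ni z,B)$, the point $z\in Z$ need not be closed; this is also the convention of \cite{CHL24}. Such a pair is \emph{lc} if $a(E,X,B)\ge0$ for every $E$ whose center on $Z$ is the closure of $z$.

\begin{defn}
A pair $(X/Z\ni z,B)$ is \emph{$\Rr$-complementary} if, over a neighborhood of $z$, there is an lc pair $(X,B')$ with $B'\ge B$ and $K_X+B'\sim_\Rr0$. An \emph{$n$-complement} of $(X/Z\ni z,B)$ is an lc pair $(X/Z\ni z,B^+)$ such that $nB^+\ge n\lf B\rf+\lf(n+1)\{B\}\rf$, and $n(K_X+B^+)\sim0$ over a neighborhood of $z$.
\end{defn}

Conjecture \ref{conj:comp} enters the proof only through the next lemma.

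\begin{lem}\label{lem:rigid}
Assume Conjecture \ref{conj:comp} in dimension $d$. Let $\Ii_0\subset[0,1]\cap\Qq$ be finite and put $n:=n(d,\Ii_0)$. Let $(Y/T,\Delta)$ be a $d$-dimensional lc pair with $\Delta\in\Ii_0$ and $K_Y+\Delta\sim_\Rr0$. Suppose that either
\begin{enumerate}
\item $z$ is the generic point of $T$, or
\item $z$ is the generic point of a prime divisor $P\subset T$, and every prime divisor on $Y$ with image $P$ has coefficient $1$ in $\Delta$.
\end{enumerate}
Then $n(K_Y+\Delta)\sim0$ over a neighborhood of $z$.
\end{lem}
\begin{proof}
The pair $(Y/T\ni z,\Delta)$ is $\Rr$-complementary, so it has an $n$-complement with $\Delta^+\ge\Delta$. By Lemma \ref{lem:vertical}(3), $\Delta^+-\Delta$ is vertical. In case (2), none of its components has image $P$, since such a component would have coefficient greater than $1$ in $\Delta^+$. In both cases the image of $\Supp(\Delta^+-\Delta)$ misses $z$, so $\Delta^+=\Delta$ over a neighborhood of $z$.
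\end{proof}

\subsection{Iitaka fibrations and effective birationality}\label{sub:iitaka}
Let $D$ be an $\Rr$-Cartier $\Rr$-divisor on a projective variety $X$. The condition $\kappa(X,D)\ge0$ means that $H^0(X,mD)\ne0$ for some $m\in\Zz_{>0}$. For such $m$, the map given by $|\lf mD\rf|$ is determined, up to birational equivalence, by the subfield of $\Cc(X)$ generated by the ratios of non-zero elements of $H^0(X,mD)$. The Iitaka fibration is birational to this map for all sufficiently divisible $m$. Hence $|\lf m_0D\rf|$ gives the Iitaka fibration if it is non-empty and this subfield is the same for all positive multiples $m$ of $m_0$.

\begin{thm}[{\cite[Theorem 1.3]{BZ16}}]\label{thm:bz}
For $d,n\in\Zz_{>0}$ and a DCC set $\Lambda\subset[0,1]$, there is a positive integer $m_1=m_1(d,n,\Lambda)$ with the following property.

Let $(T,\Theta)$ be a projective lc pair with $\dim T\le d$ and $\Theta\in\Lambda$. Let $M$ be a $\Qq$-divisor such that $nM$ is nef and Cartier and $K_T+\Theta+M$ is big. Then $|\lf m(K_T+\Theta+M)\rf|$ gives a birational map for every positive multiple $m$ of $m_1$.
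\end{thm}

\section{Canonical bundle formulas}\label{sec:cbf}
In this section, $f\colon X\to Z$ is a contraction of projective varieties with $\dim Z>0$, and $C$ is an $\Rr$-divisor on $X$ such that $K_X+C$ is $\Rr$-Cartier. We assume that, \emph{over the generic point of $Z$}, the divisor $C$ is effective and $(X,C)$ is lc.

Let $\mu\colon T\to Z$ be a resolution and $P$ a prime divisor on $T$, with local equation $u$ at its generic point. The \emph{lc threshold over the generic point of $P$} is
\begin{equation}\label{eq:threshold}
t_P(C):=\inf_E\frac{a(E,X,C)}{\ord_Eu},
\end{equation}
where $E$ runs over the prime divisors over $X$ whose center on $T$ is $P$. It depends on $P$ only through the valuation $\ord_P$, and it equals $1$ for all but finitely many $P\subset T$. As usual, the infimum is attained by a divisor on any log resolution of $C$ and the pullback of $P$. For an $\Rr$-Cartier $\Rr$-divisor $D$ on $Z$, the definition gives
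\begin{equation}\label{eq:shift}
t_P(C+f^*D)=t_P(C)-\mult_P\mu^*D.
\end{equation}

The next theorem extends results of Kawamata \cite{Kaw98} and Ambro \cite{Amb04}. It gives no bound on denominators.

\begin{thm}[{\cite[Theorem 3.6]{FG14}}]\label{thm:nef}
Suppose that $C$ is a $\Qq$-divisor and $K_X+C\sim_\Qq0$. Then there is a resolution $T_0\to Z$ such that, on every resolution $T\to Z$ dominating $T_0$, the moduli part
$$M_T:=-K_T-\sum_{P\subset T}(1-t_P(C))P$$
is a nef $\Qq$-divisor.
\end{thm}

The cited theorem applies because $f\colon(X,C)\to Z$ is an lc-trivial fibration in the sense of \cite[Definition 3.2]{FG14}, with $K_X+C\sim_\Qq f^*0$. That definition allows negative coefficients, and its rank one condition holds since $C$ is an effective lc boundary over the generic point of $Z$ \cite[2.3]{FG14}.

\begin{prop}\label{prop:integral}
Assume Conjectures \ref{conj:comp} and \ref{conj:gmm} in dimension $d=\dim X$. Let $\Ii_0\subset[0,1]\cap\Qq$ be a finite set containing $1$, and put $n:=n(d,\Ii_0)$.

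Suppose that $C^h\in\Ii_0$ and $n(K_X+C)+\ddiv\alpha=0$ for some $\alpha\in\Cc(X)^*$. Then $nt_P(C)\in\Zz$ for every prime divisor $P$ on every resolution $T$ of $Z$. In particular, $nM_T$ is Cartier.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We put the reduced fiber over $P$ into the boundary.

Take a log resolution $h\colon W\to X$ such that the induced map $g\colon W\to T$ is a morphism, and write $K_W+C_W=h^*(K_X+C)$. We may assume that $\Sigma:=\Supp C_W\cup\Exc(h)\cup g^{-1}(P)$ is a simple normal crossing divisor. Replace $T$ by an affine neighborhood of the generic point of $P$, and $W$ by its preimage, so that $P=\ddiv u$ and every vertical component of $\Sigma$ has image $P$. Write $g^*P=\sum e_iE_i$. Then
$$t:=t_P(C)=\min_i\frac{1-\mult_{E_i}C_W}{e_i}\in\Qq,$$
and we may assume that $E_1$ attains the minimum.

Let $\Delta$ be the sum of the birational transform of $C^h$, the horizontal $h$-exceptional prime divisors, and $\sum E_i$. Then $(W,\Delta)$ is lc and $\Delta\in\Ii_0$. Put
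$$N:=\Delta-C_W-tg^*P=K_W+\Delta+\tfrac1n\ddiv\alpha-t\ddiv u.$$
The horizontal part of $N$ is $h$-exceptional, and it is effective because $(X,C)$ is lc over the generic point of $Z$. The vertical part of $N$ is supported on $\sum E_i$. By the choice of $t$, it is effective and does not contain $E_1$.

\medskip

\noindent\textbf{Step 2}. We compute a good minimal model of $(W/T,\Delta)$.

We first check that $H^0(W,kN)=H^0(T,\Oo_T)$ for all $k\in\Zz_{>0}$. The inclusion $\supset$ holds as $N\ge0$. Conversely, a non-zero $\varphi\in H^0(W,kN)$ has no horizontal pole on $X$, so $\varphi\in\Cc(Z)=\Cc(T)$ by Lemma \ref{lem:vertical}(1). Every prime divisor on $T$ is the image of a prime divisor on $W$ which is not a component of $N$; for $P$ we take $E_1$. Thus $\varphi$ has no pole on $T$.

Since $K_W+\Delta\sim_\Qq N\ge0$, Conjecture \ref{conj:gmm} gives a good minimal model $(Y/T,\Delta_Y)$. Let $k$ be sufficiently divisible and put $\beta:=\alpha^{k/n}u^{-kt}$, so that $kN=k(K_W+\Delta)+\ddiv\beta$. By \eqref{eq:sections},
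$$H^0(Y,k(K_Y+\Delta_Y))=H^0(W,k(K_W+\Delta))=\beta\cdot H^0(T,\Oo_T).$$
As $T$ is affine, $\Oo_Y(k(K_Y+\Delta_Y))$ is globally generated, and hence is generated by $\beta$ alone. This means that $k(K_Y+\Delta_Y)+\ddiv\beta=0$, that is,
\begin{equation}\label{eq:model}
n(K_Y+\Delta_Y)+\ddiv\alpha=nt\ddiv u\quad\text{on }Y.
\end{equation}

\medskip

\noindent\textbf{Step 3}. We take a complement.

We have $\Delta_Y\in\Ii_0$, and $K_Y+\Delta_Y\sim_\Qq0$ by \eqref{eq:model}. A prime divisor on $Y$ with image $P$ is either the transform of some $E_i$ or an extracted divisor, so it has coefficient $1$ in $\Delta_Y$. By Lemma \ref{lem:rigid}(2), after shrinking $T$ around the generic point of $P$, the left side of \eqref{eq:model} is the divisor of a rational function $\psi$. The right side is vertical, so $\psi\in\Cc(T)$ by Lemma \ref{lem:vertical}(1). Comparing coefficients along a prime divisor with image $P$, we get $nt=\ord_P\psi\in\Zz$.
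\end{proof}

\section{Effective Iitaka fibrations}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarge $\Ii$ so that $0,1\in\Ii$, and let $(X,B)$ be as in Conjecture \ref{conj:iitaka}. By Conjecture \ref{conj:gmm} and \eqref{eq:sections}, we may replace $(X,B)$ by a good minimal model without changing the spaces $H^0(X,m(K_X+B))$. Then $K_X+B\sim_\Rr f^*A$ for a contraction $f\colon X\to Z$ and an ample $\Rr$-divisor $A$ on $Z$, where $A=0$ if $Z$ is a point.

\medskip

\noindent\textbf{Step 1}. We write $B=C+f^*D$ with $C$ rational, and move the problem to $Z$.

Choose $r\in\Zz_{>0}$ and $0\ne\varphi\in H^0(X,r(K_X+B))$. By Lemma \ref{lem:vertical}(3), the effective divisor $\ddiv\varphi+r(K_X+B)$ is vertical, so $B^h$ is a $\Qq$-divisor. For a general fiber $F$, the pair $(F,B|_F)$ is lc, $K_F+B|_F\equiv0$, and $B|_F$ has the same coefficients as $B^h$. By Theorem \ref{thm:acc}, $B^h\in\Ii_0$ for a finite set $\Ii_0\subset[0,1]\cap\Qq$ that depends only on $d$ and $\Ii$. We may assume that $1\in\Ii_0$. Put $n:=n(d,\Ii_0)$.

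Apply Lemma \ref{lem:rigid}(1) over a non-empty open subset of $Z$ that avoids $\Supp A$ and over which $B=B^h$. We obtain $\alpha\in\Cc(X)^*$ such that $n(K_X+B)+\ddiv\alpha$ is vertical. Define
$$C:=-K_X-\tfrac1n\ddiv\alpha.$$
Then $nC$ is integral, $B-C$ is vertical, and $B-C\sim_\Rr f^*A$. By Lemma \ref{lem:vertical}(2), applied to $B-C-f^*A$, there is an ample $\Rr$-divisor $D\sim_\Rr A$ with
$$B=C+f^*D,\qquad\text{equivalently}\qquad K_X+B+\tfrac1n\ddiv\alpha=f^*D.$$
Lemma \ref{lem:vertical}(1) now gives
\begin{equation}\label{eq:descent}
H^0(X,m(K_X+B))=\alpha^{m/n}\cdot H^0(Z,mD)\quad\text{for every positive multiple $m$ of $n$}.
\end{equation}
If $Z$ is a point, these spaces are one-dimensional and $m=n$ has the required property. From now on $\dim Z>0$, so that Section \ref{sec:cbf} applies to $C$, and the thresholds $t_P(B)$ are defined as well.

\medskip

\noindent\textbf{Step 2}. We place the coefficients of the discriminant in a DCC set.

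Since $(X,B)$ is lc, $t_P(B)\ge0$ for every prime divisor $P$ over $Z$. Suppose that $P$ lies on $Z$, and choose a prime divisor $E\subset X$ with image $P$. Let $e$ be the order along $E$ of a local equation of $P$, and let $b:=\mult_EB\in\Ii$. Then $b=\mult_EC+e\mult_PD$, so \eqref{eq:shift} gives
$$b+e\,t_P(B)=\mult_EC+e\,t_P(C).$$
The left side lies in $[b,1]$ by \eqref{eq:threshold}. The right side lies in $\frac1n\Zz$ by Proposition \ref{prop:integral}. Therefore $1-t_P(B)$ belongs to
$$\Lambda:=\left\{1-\frac{c-b}{e}\ \middle|\ b\in\Ii,\ c\in\tfrac1n\Zz,\ b\le c\le1,\ e\in\Zz_{>0}\right\}\subset[0,1].$$
This set contains $1$ and satisfies the DCC. Indeed, along a strictly decreasing sequence in $\Lambda$ the integers $e$ would be bounded. On a subsequence, $e$ and $c$ would then be constant and $b\in\Ii$ would strictly decrease.

\medskip

\noindent\textbf{Step 3}. We apply effective birationality on a resolution of $Z$.

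For a resolution $\mu\colon T\to Z$, put
$$\Theta:=\sum_{P\text{ not $\mu$-exceptional}}(1-t_P(B))P+\sum_{P\text{ $\mu$-exceptional}}P.$$
The first sum is the birational transform of a fixed divisor on $Z$. So we can choose $T$ such that $\Theta$ has simple normal crossing support and, by Theorem \ref{thm:nef}, the moduli part $M_T$ of $(X,C)$ is nef. By Step 2, $\Theta\in\Lambda$ and $(T,\Theta)$ is lc. By Proposition \ref{prop:integral}, $nM_T$ is Cartier. By \eqref{eq:shift},
\begin{equation}\label{eq:base}
K_T+\Theta+M_T=\mu^*D+\sum_{P\text{ $\mu$-exceptional}}t_P(B)P,
\end{equation}
which is big because $D$ is ample and $t_P(B)\ge0$.

Let $m_0:=n\cdot m_1(d,n,\Lambda)$, with $m_1$ as in Theorem \ref{thm:bz}. This number depends only on $d$ and $\Ii$. For every positive multiple $m$ of $m_0$, the ratios of non-zero elements of $H^0(T,m(K_T+\Theta+M_T))$ generate $\Cc(Z)$. By \eqref{eq:base}, this space equals $H^0(Z,mD)$. By \eqref{eq:descent}, $H^0(X,m(K_X+B))$ is then non-zero, and the ratios of its non-zero elements generate exactly the subfield $\Cc(Z)\subset\Cc(X)$. The last statement also holds when $Z$ is a point, since $n$ divides $m_0$. By Subsection \ref{sub:iitaka}, $|\lf m(K_X+B)\rf|$ gives the Iitaka fibration for every positive multiple $m$ of $m_0$.
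\end{proof}

\begin{rem}
The two conjectures are used in this section only to obtain a good minimal model of $(X,B)$, a bounded index on the generic fiber, and a bounded Cartier index for $M_T$. The 2026 preprints state each of these without hypotheses: the first two are recalled in \cite[Section 2]{OAI26c}, and the third is \cite[Theorem 1.6(i)]{HuLS26}, applied to the $\Qq$-divisor $C$. We have not checked their proofs. If those statements are granted, the argument of this section, with $n$ replaced by a bounded multiple and $\alpha$ by the corresponding power, gives Conjecture \ref{conj:iitaka} for all real DCC sets.
\end{rem}

\end{document}
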